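\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\oF}{\overline{F}}
\newcommand{\tru}{\bigtriangleup}
\newcommand{\trd}{\bigtriangledown}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
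\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Formal degrees and the moment map for quaternionic dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short local proof of Kakuhama's formula for the ratio of formal degrees under the theta correspondence for quaternionic dual pairs of almost equal rank over a $p$-adic field. The constant in the formula is the quotient of the Jacobian of a moment map by the correction factor in the definition of the doubling $\gamma$-factor. The proof treats all ranks and all residual characteristics at once.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is a short proof of a theorem of Kakuhama \cite{Kak}, which compares the formal degrees of two representations related by the local theta correspondence. For a dual pair of almost equal rank, the conjecture of Hiraga, Ichino and Ikeda \cite{HII08} suggests that the ratio of the two formal degrees is a value of a standard $\gamma$-factor times an elementary constant. Gan and Ichino \cite{GI14} proved such a formula for the non-quaternionic dual pairs, and Kakuhama proved it for the quaternionic ones.

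Kakuhama's proof, the only unconditional one known to us, has two stages. The first shows that the formula holds with some constant. It uses a local Siegel--Weil formula with an undetermined constant, and a comparison of $\gamma$-factors under the theta correspondence which is proved by globalization. The second stage computes the constant when one of the two spaces is anisotropic, by Bruhat--Tits theory and explicit zeta integrals, and then carries it up the Witt towers by a formula of Heiermann. This induction needs another global argument, for Plancherel measures, and the construction of suitable supercuspidal representations.

None of these steps is needed below. The main change is that we apply the functional equation of the doubling method to the smaller member of the pair, rather than to the larger one. The desired $\gamma$-factor then appears directly, and the constant is given by one determinant.

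\subsection{The formula}

Let $F$ be a finite extension of $\mathbb{Q}_p$, let $\psi$ be a non-trivial additive character of $F$, and let $D$ be the quaternion division algebra over $F$. Fix $\epsilon=\pm1$, an $\epsilon$-Hermitian space $V$ of dimension $m$ and a $(-\epsilon)$-Hermitian space $W$ of dimension $n$ over $D$, with
\[
2n-2m=1+\epsilon .
\]
We write $G(V),G(W)$ for the isometry groups and $\chi_V,\chi_W$ for the associated quadratic characters (\S\ref{spaces}). Put
\[
\alpha(V,W)=\begin{cases}
\varepsilon(\frac12,\chi_V,\psi)^{-1} & (\epsilon=-1),\\[2pt]
\frac12\,\chi_W(-1)^m\,\varepsilon(\frac12,\chi_W,\psi)^{-1} & (\epsilon=1).
\end{cases}
\]
Both groups have compact center, and we give them the Haar measures of Gross and Gan (\S\ref{measures}). The formal degree of a square-integrable irreducible representation $\pi$ is defined by the Schur orthogonality relation
\[
\int(\pi(g)x_1,x_2)\overline{(\pi(g)x_3,x_4)}\,dg=\frac{1}{\deg\pi}(x_1,x_3)\overline{(x_2,x_4)}.
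\]
We denote the doubling $\gamma$-factor by $\gamma^V$ (\S\ref{gamma}) and the central character of $\sigma$ by $c_\sigma$.

\begin{thm}[{\cite[Theorems 1.2 and 11.2]{Kak}}]\label{main}
Let $\pi$ be a square-integrable irreducible representation of $G(W)$ whose theta lift $\sigma=\theta_\psi(\pi,V)$ is non-zero. Then $\sigma$ is square-integrable, $\gamma^V(s,\sigma\times\chi_W,\psi)$ is holomorphic and non-zero at $s=0$, and
\[
\frac{\deg\pi}{\deg\sigma}=\alpha(V,W)\cdot c_\sigma(-1)\cdot\gamma^V(0,\sigma\times\chi_W,\psi).
\]
\end{thm}

In the notation of \cite{Kak}, this says that $\alpha_3(V,W)$ is well defined and equals $\alpha(V,W)$. The auxiliary constants $\alpha_1(W)$ and $\alpha_2(V,W)$ of that paper will not occur.

\subsection{The constant $\alpha(V,W)$ as a Jacobian}

Let $\fh$ be the Lie algebra of $G(V)$, and consider the moment map
\[
\mu\colon\Hom_D(V,W)\to\fh,\qquad w\mapsto w^*w.
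\]
Its non-empty fibers over invertible elements $B\in\fh$ are single $G(W)$-orbits. Hence the push-forward of a test function $\Phi$ is $j(B)a_\Phi(B)$, where $a_\Phi$ is the orbital integral of $\Phi$ and $j$ is a Jacobian. On the other hand, the normalized intertwining operator of the doubling method is a Fourier multiplier on $\fh$, with the explicit symbol $R(s,B)$ that enters the definition of $\gamma^V$. The central identity of this paper is
\[
j(B)=\alpha(V,W)\cdot R(-\tfrac12,B)
\]
(Proposition \ref{constant}). It shows that, up to the factor $\alpha(V,W)$, the sections built from $a_\Phi$ and from $ja_\Phi$ stand on the two sides of the local functional equation. By Schur orthogonality on $G(W)$ and on $G(V)$, their zeta integrals are $S/\deg\pi$ and $S/\deg\sigma$ for one and the same number $S$. The theorem follows on choosing $\Phi$ so that $S\neq0$.

\subsection{Relation to earlier work}

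The idea of comparing formal degrees through Schur orthogonality and the doubling functional equation is due to Gan and Ichino \cite{GI14}. Integration along the fibers of a moment map in the Siegel--Weil formula goes back to Weil \cite{Wei65}; see \cite[\S2]{BY} for a local version with an explicit constant. The Cayley transform was used in the doubling method by Rallis and Soudry \cite{RS05}, by Jiang, Luo and Zhang \cite{JLZ}, and in \cite[\S7.3]{Kak}. Przebinda \cite{Prz93} combined it with moment maps and the Weyl calculus to study characters of real dual pairs.

The Hermitian form in Lemma \ref{generate} is that of Li \cite{Li89}. The dichotomy argument in Proposition \ref{discrete} is of a known type; compare \cite{HKS96} and \cite[\S10]{Kak}. For non-quaternionic pairs, Sakellaridis \cite{Sak} decomposed the unitary Weil representation, and Mesland and \c{S}eng\"un \cite{MS} explained the preservation of formal degrees in the equal rank case by a Morita equivalence. Our identity \eqref{exchange} resembles the compatibility of the two inner products in such an equivalence.

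We use no result of \cite{Kak}. Besides basic facts on $p$-adic groups, local constants and the Weil representation, we quote the definition and self-duality of $\gamma^V$ (\S\ref{gamma}) and the three results collected in Theorem \ref{quoted}. These three serve only to locate $\pi\boxtimes\sigma$ in the unitary Weil representation.

\subsection{Structure of this paper}

Notation and measures are fixed in \S\S\ref{spaces}--\ref{measures}. In \S\ref{doubling} we write the normalized intertwining operator as a Fourier multiplier. In \S\S\ref{weil}--\ref{theta} we describe the Weil representation and its discrete part. The Jacobian is computed in \S\ref{moment}, and Theorem \ref{main} is proved in \S\ref{proof}.

\section{Hermitian spaces over $D$}\label{spaces}

Let $\cO_F$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $q$ the order of the residue field. We extend the normalized absolute value to an algebraic closure $\oF$. The main involution of $D$ is written $*$, and reduced traces and norms are written $T$ and $N$. For $d\in F^\times$, let $\chi_d=(\,\cdot\,,d)_F$ be the character given by the Hilbert symbol. We abbreviate Tate's factor $\varepsilon(\frac12,\chi,\psi)$ to $\varepsilon(\chi)$, and recall from \cite{Tat77} that
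\begin{equation}\label{tate}
\varepsilon(\chi_a\chi_b)=\chi_a(b)\,\varepsilon(\chi_a)\,\varepsilon(\chi_b).
\end{equation}

Let $U$ be a non-degenerate right $\eta$-Hermitian space of dimension $k$ over $D$, where $\eta=\pm1$. The Lie algebra of its isometry group $G(U)$ is $\fg(U)=\{Y\in\End_D(U)\mid Y^*=-Y\}$, where $Y^*$ is the adjoint of $Y$. The discriminant $\fd(U)\in F^\times/F^{\times2}$ is $(-1)^k$ times the reduced norm of a Gram matrix. We put
\[
\rho_U=k+\frac{\eta}{2},\qquad
\chi_U=\begin{cases}1&(\eta=1),\\ \chi_{\fd(U)}&(\eta=-1).\end{cases}
\]

Under Morita equivalence, $U\otimes_F\oF$ corresponds to a $2k$-dimensional $\oF$-space $U^\natural$ with a $(-\eta)$-symmetric bilinear form. This equivalence respects adjoints and turns $T,N$ into $\tr,\det$. We call a basis of $U^\natural$ \emph{hyperbolic} if its Gram matrix $J_U$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-\eta&0\end{smallmatrix}\right)$. In such a basis, $Y\mapsto J_UY$ identifies $\fg(U)\otimes\oF$ with the $\eta$-symmetric matrices of size $2k$. Consequently, for $a\in\GL(U^\natural)$,
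\begin{equation}\label{modulus}
\det\bigl(Y\mapsto a^*Ya\ ;\ \fg(U)\otimes\oF\bigr)=\det(a)^{2\rho_U}.
\end{equation}

Every $g\in G(U)$ has $N(g)=1$. Indeed, $N(g)=(-1)^e$, where $e$ is the dimension of the generalized $(-1)$-eigenspace in $U^\natural$, and $e$ is even because this eigenspace comes from a $D$-subspace of $U$. Thus $G(U)$ is the group of $F$-points of a form of $\Sp_{2k}$ or $\SO_{2k}$.

We regard both $V$ and $W$ as right spaces, with forms $(\ ,\ )_V$ and $(\ ,\ )_W$, and put
\[
G=G(W),\quad \fg=\fg(W),\qquad H=G(V),\quad \fh=\fg(V).
\]
The assumption on the dimensions reads
\begin{equation}\label{rank}
n-\rho_V=\tfrac12,\qquad m-\rho_W=-\tfrac12.
\end{equation}
Let $\bW=\Hom_D(V,W)$, on which $(g,h)\in G\times H$ acts by $w\mapsto gwh^{-1}$. Define $w^*\colon W\to V$ by $(wv,x)_W=(v,w^*x)_V$. Then $(w^*w')^*=-w'^*w$, so that
\[
\Omega(w,w')=T(w^*w')
\]
is a symplectic form on $\bW$ and $\mu(w)=w^*w$ lies in $\fh$. Let $\fh^\circ$ be the set of invertible elements of $\fh$, and put $\bW^\circ=\mu^{-1}(\fh^\circ)$. The set $\bW^\circ$ consists of the injective maps with non-degenerate image. It is Zariski open, and it is non-empty because $n\geq m$.

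\begin{rem}
In \cite{Kak}, $W$ is a left space and the symplectic space is $V\otimes_DW$. The involution $*$ and the form on $V$ convert that setting into ours, up to a scalar factor in the symplectic form. Such a factor can be absorbed into the form on $W$, which changes neither $G$ nor $\chi_W$.
\end{rem}

\section{Haar measures}\label{measures}

\subsection{Measures defined by lattices}

We give $F$ the measure which is self-dual for $\psi$. Let $L$ be a finite-dimensional $F$-space. By a \emph{lattice} we mean the $\Z$-span $\Lambda$ of a basis of $L\otimes_F\oF$. It determines a top degree form on $L\otimes\oF$ up to sign. The absolute value of this form is a Haar measure on $L$, which we call the measure defined by $\Lambda$. Three properties follow from the definition.
\begin{itemize}
\item Replacing $\Lambda$ by $A\Lambda$ multiplies the measure by $|\det A|^{-1}$.
\item Lattices which are $\Z$-dual under an $F$-bilinear pairing $b$ define measures which are dual under $\psi\circ b$.
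\item If an exact sequence of $F$-spaces induces an exact sequence of lattices, then the measures they define are compatible with the sequence.
\end{itemize}

The measure of Gross and Gan on a connected reductive group is obtained by pulling back, through an isomorphism over $\oF$, a generator of the invariant top degree forms on the Chevalley group over $\Z$; see \cite{GG99} and the correction to \cite{HII08}. For $G(U)$, it is therefore the Haar measure whose value on $\fg(U)$ is defined by the lattice $\fg(U)_\Z$ of elements with integral matrix in a hyperbolic basis. It does not depend on the hyperbolic basis. We use it on every group $G(U)$.

On $\bW$ we use the measure $dw$ which is self-dual for $\psi\circ\Omega$. On $\fh$ we need two measures: $dY$ is defined by $\frac12\fh_\Z$, and $dB$ is dual to $dY$ under $\psi(T(YB))$. For $a\in L^1(\fh)$ we put
\[
\check a(Y)=\int_\fh a(B)\psi(T(YB))\,dB.
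\]

\subsection{Two volume formulas}

The Cayley transform $c(Y)=(1+Y)(1-Y)^{-1}$ is a bijection from $\{Y\in\fh\mid N(1-Y)\neq0\}$ onto $\{h\in H\mid N(1+h)\neq0\}$. Both sets have complement of measure zero. Note that $N(1-Y)=N(1+Y)$.

\begin{lem}\label{cayley}
For $h=c(Y)$ we have $dh=|N(1+Y)|^{-2\rho_V}\,dY$.
\end{lem}

\begin{proof}
The differential of $c$ at $Y$, followed by left translation by $c(Y)^{-1}$, is $Y'\mapsto2a^*Y'a$ with $a=(1-Y)^{-1}$. The factor $2$ carries $\frac12\fh_\Z$ to $\fh_\Z$, and \eqref{modulus} gives the rest.
\end{proof}

\begin{lem}\label{torus}
If $U$ is skew-Hermitian of dimension one, then $G(U)$ is compact and
\[
\vol G(U)=2\,\varepsilon(\chi_U)\,\gamma(0,\chi_U,\psi)^{-1}.
\]
\end{lem}

\begin{proof}
Write the form as $x^*\beta y$ with $T(\beta)=0$, and put $E=F(\beta)$. Then $\chi_U$ is the character of the quadratic extension $E/F$, and $G(U)$ is the norm one group $E^1$. Replacing $\psi$ by $\psi(t\,\cdot)$ multiplies both sides by $|t|^{1/2}$, so we may assume that $\psi$ has conductor $\cO_F$.

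Over $\oF$ the norm map becomes the product map $\mathbb{G}_m^2\to\mathbb{G}_m$. Hence the measure on $E^1$ is the quotient of $dz/|z|_E$ by $dx/|x|$, where $dz$ is self-dual for $\psi\circ\tr_{E/F}$. If $e$ is the conductor exponent of $\chi_U$, then $\cO_E$ has volume $q^{-e/2}$. Thus
\[
\vol E^1=\frac{\vol\cO_E^\times}{\vol N(\cO_E^\times)}=\begin{cases}1+q^{-1}&(e=0),\\2q^{-e/2}&(e>0).\end{cases}
\]
In these two cases $\gamma(0,\chi_U,\psi)/\varepsilon(\chi_U)$ equals $2/(1+q^{-1})$ and $q^{e/2}$ respectively.
\end{proof}

This settles Theorem \ref{main} for $m=0$. In that case $\pi$ and $\sigma$ are trivial. If $\epsilon=-1$, every factor in the formula is $1$. If $\epsilon=1$, then $\gamma^V(s,\sigma\times\chi_W,\psi)=\gamma(s,\chi_W,\psi)$ by definition, and the formula is Lemma \ref{torus}. From now on we assume that $m\geq1$.

\section{The doubling method and $\gamma$-factors}\label{doubling}

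\subsection{Degenerate principal series}

Let $U$ be as in \S\ref{spaces}. Let $U^\Box=U\oplus U$, with the form on the second summand multiplied by $-1$, and let $\iota\colon G(U)\times G(U)\to G(U^\Box)$ be the natural embedding. We write $P$ and $P^-$ for the stabilizers of
\[
U^\tru=\{(v,v)\mid v\in U\}\quad\text{and}\quad U^\trd=\{(v,-v)\mid v\in U\},
\]
and put $\Delta(p)=N(p|_{U^\tru})$ for $p\in P$. For a character $\chi$ of $F^\times$ with $\chi^2=1$, let $I^U(s,\chi)$ be the space of smooth functions $f$ on $G(U^\Box)$ such that
\[
f(px)=\chi(\Delta(p))\,|\Delta(p)|^{s+\rho_U}f(x)\qquad(p\in P).
\]
This is an admissible representation. A \emph{holomorphic section} is a finite $\C[q^{\pm s}]$-linear combination of families $f_s\in I^U(s,\chi)$ whose restriction to a fixed special maximal compact subgroup is independent of $s$. For $g\in G(U)$ we write
\[
f[g]=f(\iota(g,1)).
\]
The map $G(U)\to P\backslash G(U^\Box)$, $g\mapsto P\iota(g,1)$, is an open embedding. So every compactly supported smooth function on $G(U)$ is of the form $f[\,\cdot\,]$.

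Let $\Xi$ be the Harish-Chandra function of $G(U)$ attached to a special maximal compact subgroup $K$. For its properties, and for the Cartan decomposition, we refer to \cite[\S\S I.1, II.1]{Wal03}.

\begin{lem}\label{decay}
If $\Re s>-1$ and $f\in I^U(s,\chi)$, then the integrals
\[
\int_{G(U)}|f[g]|^2\,dg\quad\text{and}\quad\int_{G(U)}|f[g]|\,\Xi(g)\,dg
\]
converge. For a holomorphic section, they converge locally uniformly in $s$.
\end{lem}

\begin{proof}
We may assume that the Witt index $r$ of $U$ is positive. There is a compact set $C$ such that $G(U)=\bigcup_tCtC$. Here $t$ runs through the elements
\[
\operatorname{diag}(t_1,\dots,t_r,1,\dots,1,t_r^{-1},\dots,t_1^{-1}),\qquad t_i=\varpi^{e_i},\quad e_1\geq\dots\geq e_r\geq0,
\]
of a maximal split torus. The modulus character $\delta$ of the minimal parabolic subgroup satisfies $\delta(t)^{1/2}=\prod_i|t_i|^{2(\rho_U+1-2i)}$. We have $\vol(CtC)\ll\delta(t)^{-1}$, and $\Xi\ll\delta(t)^{1/2}(1+e_1)^d$ on $CtC$ for some $d$.

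Fix an $F$-basis of $U$. For $x\in G(U^\Box)$, let $\|x\|$ be the largest absolute value of a maximal minor of the $F$-linear map $U\to U^\Box$, $v\mapsto x^{-1}(v,v)$. Then $\|px\|=|\Delta(p)|^{-2}\|x\|$. Hence $|f(x)|\cdot\|x\|^{(\Re s+\rho_U)/2}$ is a continuous function on the compact space $P\backslash G(U^\Box)$, and so is bounded, locally uniformly in $s$.

The number $\|\iota(g,1)\|$ is the largest absolute value of a minor of $g^{-1}$ of any size. For $g\in CtC$ it is comparable to $\prod_i|t_i|^{-4}$. Therefore
\[
|f[g]|\ll\prod_i|t_i|^{2(\Re s+\rho_U)}=\delta(t)^{1/2}\prod_i|t_i|^{2(\Re s+2i-1)}\leq\delta(t)^{1/2}q^{-2e_1(\Re s+1)}.
\]
Summation over $t$ gives the lemma.
\end{proof}

\subsection{The $\gamma$-factor}\label{gamma}

Now take $U=V$, and write $H^\Box=G(V^\Box)$ and $I(s)=I^V(s,\chi_W)$. For $Y\in\fh$, let $u(Y)\in H^\Box$ be the element which fixes $V^\trd$ pointwise and sends $(v,v)$ to $(v,v)+(Yv,-Yv)$. Then $u$ is an isomorphism from $\fh$ onto the unipotent radical of $P^-$. The big cell $Pu(\fh)$ is open and dense, so $f\in I(s)$ is determined by $f\circ u$.

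The element $\iota(c(Y),1)u(Y)^{-1}$ sends $(v,v)$ to $((1+Y)v,(1+Y)v)$. It thus lies in $P$, and
\begin{equation}\label{charts}
f[c(Y)]=\chi_W(N(1+Y))\,|N(1+Y)|^{s+\rho_V}f(u(Y))\qquad(f\in I(s)).
\end{equation}
It also follows that $P\iota(H\times H)$ is dense in $H^\Box$.

We recall the definition of the $\gamma$-factor from \cite[\S\S3.2, 4, 5.1]{Kak20}, which extends \cite{LR05}. For a matrix coefficient $\xi$ of an irreducible representation $\sigma$ of $H$, and for $B\in\fh^\circ$, put
\[
Z(f,\xi)=\int_Hf[h]\,\xi(h)\,dh,\qquad \ell_B(f)=\int_\fh f(u(Y))\,\psi(-T(YB))\,dY.
\]
On a holomorphic section, both integrals converge absolutely for large $\Re s$. The first extends to a rational function of $q^{-s}$ \cite[Theorem 4.1]{Yam14}, and the second to an entire function \cite{Kar79}. Put $\fd(B)=(-1)^mN(B)$, $\chi_B=\chi_{\fd(B)}$, and
\begin{equation}\label{symbol}
R(s,B)=\chi_W(N(B))\,|N(B)|^{-s}\times\begin{cases}
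\varepsilon(\chi_V)&(\epsilon=-1),\\
\gamma(s+\frac12,\chi_W\chi_B,\psi)\,\varepsilon(\chi_B)^{-1}&(\epsilon=1).
\end{cases}
\end{equation}
The standard intertwining operator $I(s)\to I(-s)$ has a meromorphic multiple $M^*(s)$, independent of $B$, such that
\begin{equation}\label{normal}
\ell_B\circ M^*(s)=R(s,B)\,\ell_B\qquad(B\in\fh^\circ).
\end{equation}
The $\gamma$-factor is defined by the functional equation
\begin{equation}\label{FE}
Z(M^*(s)f_s,\xi)=c_\sigma(-1)\,\gamma^V(s+\tfrac12,\sigma\times\chi_W,\psi)\,Z(f_s,\xi).
\end{equation}
In the notation of \cite{Kak20}, $B$ is $-\varphi_A$ and $M^*(s)$ is $R\cdot c^{-1}\cdot M(s,\chi_W)$; the sign is harmless since $N(-B)=N(B)$. The representations $\sigma$ and $\sigma^\vee$ have the same $\gamma$-factor \cite[Theorem 5.7(5)]{Kak20}. Hence \eqref{FE} also holds when $\xi$ is a coefficient of $\sigma^\vee$.

\subsection{The intertwining operator as a Fourier multiplier}

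We write $\cS(X)$ for the space of compactly supported locally constant functions on $X$. For $a\in\cS(\fh^\circ)$, let $f_s^a\in I(s)$ be the function supported in $Pu(\fh)$ with
\[
f_s^a(u(Y))=\check a(Y).
\]
It is a holomorphic section, since $\check a$ has compact support. Fourier inversion gives $\ell_B(f_s^a)=a(B)$.

\begin{lem}\label{multiplier}
For $a\in\cS(\fh^\circ)$ we have $M^*(s)f_s^a=f_{-s}^{R(s,\cdot)a}$.
\end{lem}

\begin{proof}
Let $f_s$ be a holomorphic section. It is invariant under conjugation by a compact open subgroup of $P\cap P^-\cong\GL(V)$ which does not depend on $s$. So $\ell_{bBb^*}(f_s)=\ell_B(f_s)$ for all $b\in\GL(V)$ near $1$. As $b\mapsto bBb^*$ is a submersion for $B\in\fh^\circ$, the function $B\mapsto\ell_B(f_s)$ is locally constant, uniformly in $s$.

Let $e$ be the characteristic function of the support of $a$, and define an operator on each $I(s)$ by
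\[
(Ef)(x)=\int_\fh f(xu(Y'))\,\check e(-Y')\,dY'.
\]
For large $\Re s$, Fubini's theorem gives
\begin{equation}\label{cutoff}
(Ef_s)(u(Y))=\int_\fh e(B)\,\ell_B(f_s)\,\psi(T(YB))\,dB.
\end{equation}
Both sides are entire, so this holds for every $s$ and every element of $I(s)$. In particular $Ef_s^a=f_s^a$. Since $E$ commutes with $M^*(s)$, we get $M^*(s)f_s^a=EM^*(s)f_s^a$. The lemma now follows from \eqref{cutoff} at $-s$ and \eqref{normal}.
\end{proof}

\section{Weil representations}\label{weil}

\subsection{Matrix coefficients}

Let $(\tau,\cH)$ be the irreducible unitary representation of the Heisenberg group of $\bW$ with central character $\psi$, so that
\begin{equation}\label{heis}
\tau(w)\tau(w')=\psi(\tfrac12\Omega(w,w'))\,\tau(w+w').
\end{equation}
Let $\cS\subset\cH$ be its space of smooth vectors. We denote by $\omega$ the Weil representation of $G\times H$, on $\cH$ and on $\cS$, given by Kudla's splitting \cite{Kud94}.

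This splitting is defined by doubling, and has the following properties. The space $\cS\otimes\overline{\cS}$ carries the Weil representation $\omega^\Box$ of $H^\Box$, which is unitary and commutes with the diagonal action of $G$. We have $\omega^\Box(\iota(h,h'))=\omega(h)\otimes\overline{\omega(h')}$. The linear form $\lambda(\phi\otimes\overline{\phi'})=(\phi,\phi')$ transforms under $P$ by the character $\chi_W(\Delta)|\Delta|^n$. Hence $F_\Phi(x)=\lambda(\omega^\Box(x)\Phi)$ defines an $H^\Box$-map
\[
\cS\otimes\overline{\cS}\to I^V(n-\rho_V,\chi_W),\quad\Phi\mapsto F_\Phi,\qquad\text{with}\quad F_{\phi\otimes\overline{\phi'}}[h]=(\omega(h)\phi,\phi').
\]
We call its image $\cR^V(W)$. All this holds for spaces of any dimensions, and with $V$ and $W$ exchanged. In our case \eqref{rank} gives
\[
\cR^V(W)\subset I^V(\tfrac12,\chi_W),\qquad\cR^W(V)\subset I^W(-\tfrac12,\chi_V).
\]

\begin{lem}\label{bounded}
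Let $\phi'\in\cS$, and let $G'$ be $G$ or $H$. Then $\phi\mapsto(\omega(\,\cdot\,)\phi,\phi')$ is a bounded intertwining operator from $\cH$ to the right regular representation $L^2(G')$.
\end{lem}

\begin{proof}
This is the usual Schur test with the function $\Xi$. Put $k(g)=|(\omega(g)\phi',\phi')|$, and let $k_0$ be the sum of its finitely many left $K$-translates. By Lemma \ref{decay} at $s=\pm\frac12$, the integral $A=\int k_0\Xi$ is finite. Since $\int_K\Xi(g\kappa g')\,d\kappa=\Xi(g)\Xi(g')$ for the probability measure on $K$, we have
\[
\int_{G'}k(g^{-1}g')\,\Xi(g')\,dg'\leq\int_{G'}k_0(g')\,\Xi(gg')\,dg'=A\,\Xi(g).
\]
So the symmetric kernel $k(g^{-1}g')$ defines an operator of norm at most $A$ on $L^2(G')$. For $\varphi\in\cS(G')$ it follows that
\[
\Bigl\|\int_{G'}\varphi(g)\,\omega(g)\phi'\,dg\Bigr\|^2\leq A\,\|\varphi\|_2^2.
\]
The adjoint of the resulting bounded map $L^2(G')\to\cH$ sends $\phi$ to $g\mapsto(\omega(g^{-1})\phi,\phi')$.
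\end{proof}

\subsection{A model for the doubled representation}

We attach to $\phi\otimes\overline{\phi'}$ its Wigner function
\[
w\mapsto\int_\bW(\tau(z)\phi,\phi')\,\psi(\Omega(z,w))\,dz.
\]
In a Schr\"odinger model this is a partial Fourier transform. It is thus an isomorphism $\cS\otimes\overline{\cS}\to\cS(\bW)$, and it is an isometry for the self-dual measure. We identify the two spaces by it. The diagonal action of $g\in G$ becomes $(g\Phi)(w)=\Phi(g^{-1}w)$, and Fourier inversion gives $\lambda(\Phi)=\int_\bW\Phi(w)\,dw$.

\begin{lem}\label{model}
The group $P^-\subset H^\Box$ preserves $\cS(\bW^\circ)$. For $\Phi\in\cS(\bW)$ and $Y\in\fh$ we have
\[
F_\Phi(u(Y))=\int_\bW\Phi(w)\,\psi(T(Y\mu(w)))\,dw.
\]
\end{lem}

\begin{proof}
Identify $\bW\oplus\bW$ with $\Hom_D(V^\Box,W)$ by letting $(w_1,w_2)$ send $(v_1,v_2)$ to $w_1v_1-w_2v_2$. This element acts on $\cS\otimes\overline{\cS}$ by $\tau(w_1)\otimes\overline{\tau(w_2)}$. By \eqref{heis}, the element $(x,x)$ acts on $\cS(\bW)$ by $\Phi(w)\mapsto\Phi(w+x)$, and $(y,-y)$ acts by multiplication by $\psi(2\Omega(w,y))$.

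So $\cS(\bW)$ is the Schr\"odinger model for the Lagrangian $\{(y,-y)\}$, which is stable under $P^-$. In this model, $P\cap P^-$ acts by scalar multiples of the substitutions $\Phi(w)\mapsto\Phi(wb)$ with $b\in\GL(V)$, and $u(Y)$ acts by multiplication by $\psi(Q(w))$ for a quadratic form $Q$ \cite{Kud94}. This proves the first assertion.

The element $u(Y)$ sends $(x,x)$ to $(x,x)-(xY,-xY)$. Conjugating the translation by $x$, we find that $Q(w+x)-Q(w)-Q(x)=2\Omega(w,xY)$. Hence $Q(w)=\Omega(w,wY)=T(Y\mu(w))$, and the formula follows on applying $\lambda$.
\end{proof}

\section{Theta lifts of square-integrable representations}\label{theta}

For an irreducible smooth representation $\pi$ of $G$, the largest $\pi$-isotypic quotient of $\cS$ has the form $\pi\boxtimes\Theta_\psi(\pi,V)$. The theta lift $\theta_\psi(\pi,V)$ is the largest semisimple quotient of $\Theta_\psi(\pi,V)$. Let $V^\flat$ be the $\epsilon$-Hermitian space of dimension $m+1$ with $\chi_{V^\flat}=\chi_V$; it exists by the classification in \cite[Chapter 10]{Sch85}. We quote the following results.

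\begin{thm}\label{quoted}
\begin{enumerate}
\item \textup{(Howe duality, \cite{MVW87}, \cite{GS17}.)} The representation $\Theta_\psi(\pi,V)$ has finite length, and $\theta_\psi(\pi,V)$ is irreducible or zero. The same holds with $V$ and $W$ exchanged.
\item \textup{(Conservation relation, \cite{SZ15}.)} Let $V',V''$ be $\epsilon$-Hermitian spaces in different Witt towers with $\chi_{V'}=\chi_{V''}$. If $\Theta_\psi(\pi,V')$ and $\Theta_\psi(\pi,V'')$ are both non-zero, then $\dim V'+\dim V''\geq2n+2-\epsilon$.
\item \textup{(\cite[Theorems 1.3 and 1.4]{Yam11}.)} As representations of $G(W^\Box)$, we have
\[
I^W(-\tfrac12,\chi_V)/\cR^W(V)\cong\cR^W(V^\flat).
\]
\end{enumerate}
\end{thm}

A hat will denote Hilbert space completion.

\begin{prop}\label{discrete}
Let $\pi$ and $\sigma$ be as in Theorem \ref{main}. Then $\sigma$ is square-integrable. The $\widehat\pi$-isotypic and $\widehat\sigma$-isotypic subspaces of $\cH$ coincide, and are isomorphic to $\widehat\pi\hot\widehat\sigma$.
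\end{prop}

\begin{proof}
Fix a non-zero $x\in\pi$. By Lemma \ref{decay}, the formula
\[
(L(f),y)=\int_Gf[g]\,(x,\pi(g)y)\,dg\qquad(y\in\pi)
\]
defines a map $L\colon I^W(-\frac12,\chi_V)\to\pi$ which is equivariant for $G=\iota(G\times1)$. Taking for $f[\,\cdot\,]$ the characteristic function of a small compact open subgroup, we see that $L\neq0$.

Suppose that $L$ vanishes on $\cR^W(V)$. Then $\pi$ is a quotient of $\cR^W(V^\flat)$ by Theorem \ref{quoted}(3). It is therefore a quotient of the tensor product of the Weil representation for $(V^\flat,W)$ with its conjugate, where $G$ acts on the first factor only. Hence $\Theta_\psi(\pi,V^\flat)\neq0$. This contradicts Theorem \ref{quoted}(2), because $\dim V+\dim V^\flat=2n-\epsilon$.

Thus $L$ is non-zero on $\cR^W(V)$. So for some $\phi'\in\cS$, the integral defining $L$, with $(\omega(g)\phi,\phi')$ in place of $f[g]$, gives a non-zero $G$-map $\cS\to\pi$ in the variable $\phi$. It is bounded by Lemma \ref{bounded} and Schur orthogonality. Its adjoint embeds $\widehat\pi$ in $\cH$.

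Write the $\widehat\pi$-isotypic subspace of $\cH$ as $\widehat\pi\hot\cM$, where $\cM\neq0$ is a unitary representation of $H$. Since $\pi$ is admissible and irreducible, the orthogonal projection of $\cS$ to this subspace is $\pi\otimes\cM_0$ for a dense smooth subrepresentation $\cM_0\subset\cM$. Now $\cM_0$ is a unitary quotient of $\Theta_\psi(\pi,V)$. By Theorem \ref{quoted}(1) it is semisimple, and so it is isomorphic to $\sigma$. Hence $\cM\cong\widehat\sigma$.

In particular $\widehat\sigma$ embeds in $\cH$, and so in $L^2(H)$ by Lemma \ref{bounded}. Finally, the argument of the last paragraph with $G$ and $H$ exchanged shows that the $\widehat\sigma$-isotypic subspace is irreducible under $G\times H$. It therefore equals $\widehat\pi\hot\widehat\sigma$.
\end{proof}

\section{The moment map}\label{moment}

\subsection{The Jacobian}

Let $w\in\bW^\circ$ and $B=\mu(w)$. By Witt's theorem, $\mu^{-1}(B)$ is the orbit $Gw$. The stabilizer $G_w$ is the isometry group of $(wV)^\perp$, a space of dimension $n-m\in\{0,1\}$. It is trivial if $\epsilon=-1$, and it is the compact group of Lemma \ref{torus} if $\epsilon=1$. For $\Phi\in\cS(\bW)$ we put
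\[
a_\Phi(B)=\int_G\Phi(gw)\,dg,\qquad j(B)=\frac{|N(B)|^{1/2}}{\vol G_w}.
\]
The integral converges because the orbit is closed. We extend both functions by zero outside $\mu(\bW^\circ)$.

\begin{prop}\label{jacobian}
The map $\mu\colon\bW^\circ\to\fh^\circ$ is a submersion. For $\Phi\in\cS(\bW)$, the push-forward of $\Phi(w)\,dw$ under $\mu$ is $j(B)a_\Phi(B)\,dB$.
\end{prop}

\begin{proof}
Fix $w\in\bW^\circ$, let $\fg_w$ be the Lie algebra of $G_w$, and consider the complex
\begin{equation}\label{tangent}
0\to\fg_w\to\fg\xrightarrow{\ X\mapsto Xw\ }\bW\xrightarrow{\ z\mapsto w^*z+z^*w\ }\fh\to0.
\end{equation}
The last map is the differential of $\mu$ at $w$. Choose a hyperbolic basis of $V^\natural$, and a hyperbolic basis of $W^\natural$ whose first $2m$ vectors span the image of $w$. Then $\bW\otimes\oF$ is the space of $2n\times2m$ matrices, $z^*=J_V^{-1}\,{}^tz\,J_W$, and
\[
w=w_0b,\qquad w_0=\begin{pmatrix}1_{2m}\\0\end{pmatrix},\qquad b\in\GL_{2m}(\oF),\qquad|\det b|^2=|N(\mu(w))|.
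\]

The lattice $\bW_\Z$ of integral matrices is self-dual for $\Omega$, so it defines $dw$. Put
\[
\Lambda=\{J_V^{-1}(A+\epsilon\,{}^t\!A)\mid A\in\mathrm{M}_{2m}(\Z)\}.
\]
For $Y\in\fh\otimes\oF$, the matrix $YJ_V^{-1}$ is $\epsilon$-symmetric, whence
\[
\tr\bigl(YJ_V^{-1}(A+\epsilon\,{}^t\!A)\bigr)=2\tr(YJ_V^{-1}A).
\]
Thus $\Lambda$ is the lattice dual to $\frac12\fh_\Z$, and it defines $dB$.

We claim that the complex \eqref{tangent}, formed with $w_0$ in place of $w$, restricts to an exact sequence
\[
0\to(\fg_w)_\Z\to\fg_\Z\to\bW_\Z\to\Lambda\to0.
\]
For $z\in\bW_\Z$, let $A$ be the upper $2m\times2m$ block of $J_Wz$. The last map sends $z$ to $J_V^{-1}(A+\epsilon\,{}^t\!A)$. So it is onto $\Lambda$, and $z$ lies in its kernel exactly when $A$ is $(-\epsilon)$-symmetric. This means that $J_Wz$ consists of the first $2m$ columns of an integral $(-\epsilon)$-symmetric matrix, that is, $z=Xw_0$ for some $X\in\fg_\Z$. Exactness at $\fg_\Z$ is clear, and the claim follows.

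Consequently, at $w$ itself, the sequence
\[
0\to(\fg_w)_\Z\to\fg_\Z\to\bW_\Z\,b\to b^*\Lambda b\to0
\]
is exact. In particular $\mu$ is a submersion at $w$. The last two lattices define the measures $|\det b|^{-2n}dw$ and $|\det b|^{-2\rho_V}dB$, by \eqref{modulus}. Hence the measure on the fiber $G/G_w$ obtained by dividing $dw$ by $dB$ is the quotient Haar measure multiplied by $|\det b|^{2n-2\rho_V}$. By \eqref{rank} this factor is $|\det b|=|N(\mu(w))|^{1/2}$. As $\bW\setminus\bW^\circ$ has measure zero, the proposition follows.
\end{proof}

By Lemma \ref{model} and Proposition \ref{jacobian}, we have
\begin{equation}\label{fourier}
F_\Phi(u(Y))=\int_\fh j(B)a_\Phi(B)\,\psi(T(YB))\,dB\qquad(\Phi\in\cS(\bW)).
\end{equation}

\subsection{The constant $\alpha(V,W)$}

\begin{prop}\label{constant}
For $B\in\mu(\bW^\circ)$, the function $R(s,B)$ is holomorphic at $s=-\frac12$, and
\[
j(B)=\alpha(V,W)\,R(-\tfrac12,B).
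\]
\end{prop}

\begin{proof}
If $\epsilon=-1$, then $G_w$ and $\chi_W$ are trivial, and the assertion is immediate from \eqref{symbol}.

Let $\epsilon=1$ and $B=\mu(w)$. A Gram matrix of $wV$ is the product of a Gram matrix of $V$ and the matrix of $B$. The Hermitian space $V$ has a diagonal Gram matrix with entries in $F$, whose reduced norm is a square. So $\fd(wV)=\fd(B)$, and the character of $(wV)^\perp$ is $\chi_W\chi_B$. Lemma \ref{torus} and \eqref{tate} give
\[
\gamma(0,\chi_W\chi_B,\psi)=\frac{2\,\varepsilon(\chi_W\chi_B)}{\vol G_w}=\frac{2\,\chi_W((-1)^mN(B))\,\varepsilon(\chi_W)\,\varepsilon(\chi_B)}{\vol G_w}.
\]
Inserting this in \eqref{symbol}, we obtain $R(-\frac12,B)=2\chi_W(-1)^m\varepsilon(\chi_W)\,j(B)$.
\end{proof}

Let $\Phi\in\cS(\bW^\circ)$. Then $ja_\Phi\in\cS(\fh^\circ)$, since $\mu$ is a submersion on $\bW^\circ$. As $j$ is locally constant and non-zero on the open set $\mu(\bW^\circ)$, also $a_\Phi\in\cS(\fh^\circ)$. So \eqref{fourier} and Proposition \ref{constant} give
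\begin{equation}\label{SW}
F_\Phi=\alpha(V,W)\cdot f_{1/2}^{R(-1/2,\cdot)a_\Phi}\qquad(\Phi\in\cS(\bW^\circ)).
\end{equation}

\subsection{Functions supported in $\bW^\circ$}

\begin{lem}\label{generate}
The sections $F_\Phi$ with $\Phi\in\cS(\bW^\circ)$ generate $\cR^V(W)$ under $\iota(H\times H)$.
\end{lem}

\begin{proof}
Let $\cR^\circ$ be the space of these sections. It is stable under $P^-$ by Lemma \ref{model}. The set $\iota(H\times H)P^-$ is dense in $H^\Box$, because $P\iota(H\times H)$ is dense and $P^-$ is the conjugate of $P$ by $\iota(1,-1)$. Every vector has an open stabilizer, so every $H^\Box$-translate of a vector of $\cR^\circ$ is a translate by an element of this dense set. It therefore suffices to show that $\cR^\circ$ generates $\cR^V(W)$ under $H^\Box$.

For $\Phi,\Phi'\in\cS(\bW)$, the function $g\mapsto(g\Phi,\Phi')$ is a finite sum of products of two functions in $L^2(G)$, by Lemma \ref{bounded}. Hence it is integrable. The same holds for $|\Phi|$ and $|\Phi'|$, so Fubini's theorem and Proposition \ref{jacobian} give
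\begin{equation}\label{form}
\cI(\Phi,\Phi'):=\int_G(g\Phi,\Phi')\,dg=\int_\bW\Phi(w)\,\overline{a_{\Phi'}(\mu(w))}\,dw=\int_\fh a_\Phi\,\overline{a_{\Phi'}}\,j\,dB.
\end{equation}
The first expression shows that $\cI$ is $H^\Box$-invariant. By \eqref{fourier}, $F_\Phi=0$ if and only if $a_\Phi=0$ almost everywhere. So the last expression shows that $\cI$ descends to a positive definite form on $\cR^V(W)$.

If $F_{\Phi'}$ is orthogonal to $\cR^\circ$, then the middle expression shows that $a_{\Phi'}=0$ almost everywhere, and so $F_{\Phi'}=0$. In an admissible unitary representation, a subrepresentation with zero orthogonal complement is the whole space. This proves the lemma.
\end{proof}

\section{Comparison of the formal degrees}\label{proof}

Let $\pi$ and $\sigma$ be as in Theorem \ref{main}. We regard $\widehat\pi\hot\widehat\sigma$ as a subspace of $\cH$ by Proposition \ref{discrete}. For $v\in\sigma$, let $p_v\colon\cH\to\widehat\pi$ be the adjoint of $x\mapsto x\otimes v$. For $v,v'\in\sigma$, define a coefficient $\xi_{v,v'}$ of $\sigma^\vee$ and a linear form $S_{v,v'}$ on $\cS(\bW)=\cS\otimes\overline{\cS}$ by
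\[
\xi_{v,v'}(h)=\overline{(\sigma(h)v,v')},\qquad S_{v,v'}(\phi\otimes\overline{\phi'})=(p_v\phi,p_{v'}\phi').
\]
We have $\xi_{v,v'}\in L^2(H)$. So by Lemma \ref{decay}, the integral $Z(f_s,\xi_{v,v'})$ of a holomorphic section converges absolutely and is holomorphic for $\Re s>-1$.

\subsection{Two zeta integrals}

\begin{lem}\label{zetaH}
For $\Phi\in\cS(\bW)$ we have $Z(F_\Phi,\xi_{v,v'})=S_{v,v'}(\Phi)/\deg\sigma$.
\end{lem}

\begin{proof}
We may take $\Phi=\phi\otimes\overline{\phi'}$, so that
\[
Z(F_\Phi,\xi_{v,v'})=\int_H(\omega(h)\phi,\phi')\,\overline{(\sigma(h)v,v')}\,dh.
\]
The operator of Lemma \ref{bounded} commutes with the projections to the $\widehat\sigma$-isotypic subspaces. By Proposition \ref{discrete}, we may thus replace $\phi$, and then $\phi'$, by their projections to $\widehat\pi\hot\widehat\sigma$. Write these as finite sums $\sum_kx_k\otimes v_k$ and $\sum_kx_k\otimes v_k'$ with orthonormal $x_k\in\pi$. By Schur orthogonality, the integral equals
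\[
\frac{1}{\deg\sigma}\sum_k(v_k,v)\overline{(v_k',v')}=\frac{(p_v\phi,p_{v'}\phi')}{\deg\sigma}.\qedhere
\]
\end{proof}

\begin{lem}\label{zetaG}
For $\Phi\in\cS(\bW^\circ)$ we have $Z(f_{-1/2}^{a_\Phi},\xi_{v,v'})=S_{v,v'}(\Phi)/\deg\pi$.
\end{lem}

\begin{proof}
Put $f=f_{-1/2}^{a_\Phi}$. For $\Psi\in\cS(\bW)$ we have
\begin{align*}
\int_G(g\Psi,\Phi)\,dg&=\int_\bW\Psi(w)\,\overline{a_\Phi(\mu(w))}\,dw\\
&=\int_\fh F_\Psi(u(Y))\,\overline{f(u(Y))}\,dY=\int_HF_\Psi[h]\,\overline{f[h]}\,dh.
\end{align*}
The first equality is \eqref{form}. The second follows from Fourier inversion for $a_\Phi$ and Lemma \ref{model}. The third follows from \eqref{charts} and Lemma \ref{cayley}. Write $\Phi=\sum_i\phi_i\otimes\overline{\phi_i'}$ and take $\Psi=\phi\otimes\overline{\phi'}$. We obtain
\begin{equation}\label{exchange}
\sum_i\int_G(\omega(g)\phi,\phi_i)\,\overline{(\omega(g)\phi',\phi_i')}\,dg=\int_H(\omega(h)\phi,\phi')\,\overline{f[h]}\,dh
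\end{equation}
for all $\phi,\phi'\in\cS$.

We extend this identity by continuity, using $f[\,\cdot\,]\in L^2(H)$. By Lemma \ref{bounded}, the left side is continuous on $\cH\times\cH$, and for $\phi'\in\cS$ the right side is continuous in $\phi\in\cH$. So \eqref{exchange} holds for $\phi=x\otimes v$ and $\phi'\in\cS$, where $x\in\pi$ is a unit vector. For this $\phi$, the right side is continuous in $\phi'\in\cH$, because $\sigma$ is square-integrable. So we may also take $\phi'=x\otimes v'$.

The right side is then $\overline{Z(f,\xi_{v,v'})}$. By Schur orthogonality, the left side is
\[
\sum_i\int_G(\pi(g)x,p_v\phi_i)\,\overline{(\pi(g)x,p_{v'}\phi_i')}\,dg=\frac{\overline{S_{v,v'}(\Phi)}}{\deg\pi}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We already know that $\sigma$ is square-integrable. Let $\cN$ be the space of $f\in\cR^V(W)$ such that $Z(f,\xi_{v,v'})=0$ for all $v,v'\in\sigma$. It is stable under $\iota(H\times H)$. Since $\cS$ is dense in $\cH$, some $p_v\phi$ with $\phi\in\cS$ is non-zero, and Lemma \ref{zetaH} shows that $\cN\neq\cR^V(W)$. By Lemmas \ref{generate} and \ref{zetaH}, we can therefore choose $\Phi\in\cS(\bW^\circ)$ and $v,v'\in\sigma$ with
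\[
S:=S_{v,v'}(\Phi)\neq0.
\]

Put $a=a_\Phi$ and $\xi=\xi_{v,v'}$. By Lemma \ref{multiplier}, the functional equation \eqref{FE} reads
\[
Z\bigl(f_{-s}^{R(s,\cdot)a},\xi\bigr)=c_\sigma(-1)\,\gamma^V(s+\tfrac12,\sigma\times\chi_W,\psi)\,Z(f_s^a,\xi).
\]
Both zeta integrals converge and are holomorphic near $s=-\frac12$. At this point, the one on the right equals $S/\deg\pi$ by Lemma \ref{zetaG}. The one on the left equals $\alpha(V,W)^{-1}S/\deg\sigma$ by \eqref{SW} and Lemma \ref{zetaH}. As $S\neq0$, the function $\gamma^V(s,\sigma\times\chi_W,\psi)$ is holomorphic and non-zero at $s=0$, and
\[
\frac{\deg\pi}{\deg\sigma}=\alpha(V,W)\cdot c_\sigma(-1)\cdot\gamma^V(0,\sigma\times\chi_W,\psi).
\]
This proves Theorem \ref{main}. \qed

\end{document}
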